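# Optimal Polynomial-Time Rates for Conditional Density Estimation over Convex Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of conditional densities with empirical Hellinger entropy $\varepsilon^{-p}$ can be estimated at the Kullback–Leibler rate $n^{-2/(2+p)}$, with only logarithmic dependence on the number of possible responses. The general estimators that attain this rate enumerate an exponentially large cover. We determine the best rate attainable in polynomial time for convex classes accessed through an optimization oracle.

For $p<2$ we give a polynomial-time estimator with risk $n^{-2/(2+p)}+n^{-(4-2p)/(4-p)}$, up to logarithmic factors. It needs no bracketing condition and no lower bound on the densities. We prove a matching lower bound for every estimator that makes $\exp(n^{o(1)})$ oracle calls, even if the oracle solves nonconvex problems. Thus the minimax rate is efficiently attainable for all convex classes exactly when $p\le1$, and some polynomial rate is attainable exactly when $p<2$. We also solve the corresponding problem for total variation, where the first threshold is $p=\sqrt2$.

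## 1 Introduction

Metric entropy determines how well a density can be estimated. If the model has Hellinger entropy of order $\varepsilon^{-p}$, the squared Hellinger risk can be made of order $n^{-2/(2+p)}$ (Le Cam, 1973; Birgé, 1983; Yang and Barron, 1999). Under the same condition in total variation, the total variation risk can be made of order $n^{-1/(2+p)}$ (Yatracos, 1985). Bilodeau, Foster and Roy (2023), cited below as BFR, extended the first result to conditional densities and Kullback–Leibler (KL) risk. Their bound needs no lower bound on the densities and depends only logarithmically on the size of the response space.

All of these estimators search a cover of size $\exp(n^{p/(2+p)})$. BFR (Section 5) ask whether a computationally cheaper estimator suffices. The obvious candidate is the maximum likelihood estimator (MLE), but its theory rests on bracketing entropy, and BFR list the passage from bracketing to metric entropy as an open problem. This leads to the question we study: *what does a bound on metric entropy guarantee to a polynomial-time estimator?*

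In Gaussian regression, least squares attains the entropy rate throughout the Donsker range $p<2$ (van de Geer, 2000), and over a convex class it is a convex program. One might expect the same threshold for densities. We show that a computational gap opens well inside the Donsker range, and we compute its size.

**Contributions.** We give a polynomial-time estimator for every convex class with $p<2$, using only linear optimization over the class. To our knowledge, it is the first such estimator with a polynomial rate under metric entropy alone. We then show that no black-box estimator can improve its exponent, in either KL or total variation risk.

The main tool is a linearization theorem (Lemmas 3 and 4). Hellinger geometry varies from point to point in a model. We show that a convex model with $p<2$ nevertheless has a single weighted Euclidean norm in which it is as well approximated by subspaces as its entropy would suggest. The weights and subspaces can be found by convex programming. Projecting the model onto such a subspace removes the spikes that defeat the MLE.

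## 2 Problem setting

### 2.1 Statistical assumptions

The covariate space $\mathcal X$ is arbitrary. The response space $\mathcal Y$ has $K\ge2$ elements, where $K$ may be much larger than the sample size. The model $\mathcal F$ is a set of maps from $\mathcal X$ to distributions on $\mathcal Y$. We observe $n$ independent pairs with $x_i\sim\mu$ and $y_i\mid x_i\sim f^*(x_i)$, where $\mu$ and $f^*\in\mathcal F$ are unknown. We assume that $\mathcal F$ is convex and that its restriction to each finite set of covariates is closed. The usual measurability conventions apply.

Write $d_{\rm H}^2(a,b)=\frac12\sum_y(\sqrt{a_y}-\sqrt{b_y})^2$ and $d_{\rm TV}(a,b)=\frac12\sum_y|a_y-b_y|$. We use one of two empirical entropy conditions, with a constant $A>0$.

- **(H$_p$)** For every $m$, $x_{1:m}$ and $\varepsilon>0$, there is $\mathcal G\subseteq\mathcal F$ with $\log|\mathcal G|\le A\varepsilon^{-p}$ such that each $f\in\mathcal F$ has some $f'\in\mathcal G$ with $\frac1m\sum_i d_{\rm H}^2(f(x_i),f'(x_i))\le\varepsilon^2$.
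- **(TV$_p$)** The same holds with $\frac1m\sum_i d_{\rm TV}(f(x_i),f'(x_i))\le\varepsilon$.

### 2.2 Estimators and oracles

An estimator knows $A$, $p$ and $K$, may be randomized and improper, and accesses $\mathcal F$ through an oracle. It may evaluate any returned function at any covariate.

- A *linear oracle* takes finitely many covariates and coefficients $c_{iy}$. It returns a maximizer of $\sum_{i,y}c_{iy}[f(x_i)](y)$ over $\mathcal F$.
- A *general oracle* maximizes any upper semicontinuous function of these probabilities with values in $[-\infty,\infty)$. This includes likelihoods, nonconvex penalties, closed constraints, and membership, projection and farthest-point queries.

Our upper bounds use the linear oracle, with arbitrary tie-breaking, and count all computation in the real-number model. Our lower bounds allow the general oracle, with lexicographic tie-breaking, and count only oracle calls.

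**Notation.** The symbol $\lesssim$ hides constants depending only on $A$ and $p$. The symbol $\tilde O$ also hides a fixed power of $\log(2nK)$. The probability simplex in $\mathbb R^D$ is $\mathcal S_D$. We write $|\cdot|$ for the Euclidean norm, $\gamma$ for a standard Gaussian vector, and $w(\mathcal T)=\mathbb E\sup_{t\in\mathcal T}\langle\gamma,t\rangle$ for Gaussian width.

## 3 Main results

### 3.1 Upper and lower bounds

For $0<p<2$ define
$$\rho_{\rm H}=\min\Big\{\frac2{2+p},\ \frac{4-2p}{4-p}\Big\},\qquad \rho_{\rm TV}=\min\Big\{\frac1{2+p},\ \frac{2-p}2\Big\}.$$
For $p\ge2$ set both exponents to zero.

**Theorem 1 (Main upper bound).** *Let $0<p<2$. There are estimators that use a linear oracle, run in time polynomial in $n$ and $K$, and satisfy the following for every convex $\mathcal F$, every $\mu$ and every $f^*\in\mathcal F$.*

*(a) Under (H$_p$), $\ \mathbb E\,\mathbb E_{x\sim\mu}\mathrm{KL}(f^*(x)\,\|\,\hat f(x))=\tilde O(n^{-\rho_{\rm H}})$.*

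*(b) Under (TV$_p$), $\ \mathbb E\,\mathbb E_{x\sim\mu}\,d_{\rm TV}(f^*(x),\hat f(x))=\tilde O(n^{-\rho_{\rm TV}})$.*

**Theorem 2 (Main lower bound).** *Let $p>0$, $n,Q\ge1$ and $L=\log(3nQ)$. Consider any estimator making at most $Q$ calls to the general oracle. There are a convex class without covariates, with $K\le17n^2$ and satisfying both (H$_p$) and (TV$_p$), and a member $f^*$ of it, such that*
$$\mathbb E\,d_{\rm H}^2(\hat f,f^*)\gtrsim n^{-\rho_{\rm H}}L^{-2/p}.$$
*There is also such an instance with $\mathbb E\,d_{\rm TV}(\hat f,f^*)\gtrsim n^{-\rho_{\rm TV}}L^{-1/p}$.*

Since $\mathrm{KL}\ge2d_{\rm H}^2$, the theorems match up to logarithmic factors. Improving either exponent by a fixed amount requires $\exp(n^{\Omega(1)})$ calls. The table lists the optimal worst-case rates.

| | KL and squared Hellinger | Total variation |
|---|---|---|
| Unlimited computation | $n^{-2/(2+p)}$ | $n^{-1/(2+p)}$ |
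| Polynomial time, $p\le1$ | $n^{-2/(2+p)}$ | $n^{-1/(2+p)}$ |
| Polynomial time, $1<p\le\sqrt2$ | $n^{-(4-2p)/(4-p)}$ | $n^{-1/(2+p)}$ |
| Polynomial time, $\sqrt2<p<2$ | $n^{-(4-2p)/(4-p)}$ | $n^{-(2-p)/2}$ |
| Polynomial time, $p\ge2$ | no polynomial rate | no polynomial rate |

### 3.2 The estimator

Fix the covariates and identify $f$ with the vector $([f(x_i)](y)/n)_{i,y}$. The model becomes a compact convex set $\mathcal P\subseteq\mathcal S_D$, with $D=nK$. The observations $Z_i=(i,y_i)$ are independent, and their laws average to $f^*$. For a positive vector $g$, put $\|v\|_g^2=\sum_z v_z^2/g_z$.

**Step 1: linearize.** Without looking at the responses, compute weights $g$ and a subspace $V$ that approximates $\mathcal P$ in $\|\cdot\|_g$ (Lemma 4). Let $\Pi$ be the projection onto $V$ that is orthogonal for this norm.

**Step 2: fit.** For $u\ge0$ let $\psi(u)=\log(1+u)$ and $\Psi(u)=u-\log(1+u)$. For $u<0$ let $\psi(u)=u$ and $\Psi(u)=u^2/2$. Define the concave function
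$$\mathcal L(v)=\frac1n\sum_{i=1}^n\psi\Big(\frac{v_{Z_i}}{g_{Z_i}}\Big)-\sum_z g_z\Psi\Big(\frac{v_z}{g_z}\Big).\tag{1}$$
For $v\ge0$ this is a Poisson log-likelihood with pseudo-counts $ng$. Let $\hat f\in\mathcal P$ maximize $\mathcal L(\Pi f)$ to within $1/n$. This is the estimator for total variation.

**Step 3: localize.** Step 2 controls the distance between $\sqrt{g+\hat f}$ and $\sqrt{g+f^*}$, which is weak where $f^*$ is much smaller than $g$. For KL risk we restrict the model to a Hellinger ball around $\hat f$ and repeat on fresh data. The weights are built mainly from members of the restricted model, so they adapt to $f^*$.

### 3.3 Examples

**Example 1 (Indirect observations).** Pass each distribution $f(x)$ through a known Markov kernel, which may depend on $x$. By data processing, the new class satisfies the same entropy condition. It is convex, and a linear oracle for the old class gives one for the new class. Theorem 1 is therefore unaffected by label noise, censoring or mixing over a latent response.

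**Example 2 (Continuous responses).** Binning a continuous response into $K$ cells is such a kernel. The resulting histogram estimator has the Hellinger or total variation risk of Theorem 1 plus the binning error of $f^*$, up to a constant. Only $\log K$ enters the first term. Hence any polynomial decay of the binning error in $K$, however slow, preserves both the rate and the polynomial running time.

### 3.4 Discussion

**Where the exponents come from.** Projecting onto $k$ dimensions has squared bias about $k^{1-2/p}$. If we add total weight $\eta$ to flatten the spikes in that subspace, the remaining spikes can overfit by about $k^{1-1/p}/(n\sqrt\eta)$. Balancing the two gives $(n\sqrt\eta)^{p-2}$. Total variation tolerates $\eta=1$, whereas Hellinger loss tolerates only $\eta$ of the order of the risk. The lower bound mirrors this by hiding a signal in a region of probability $\eta$.

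**Scope.** Theorem 2 concerns estimators that work for all classes through an oracle, and its hard class depends on $n$ and $Q$. A particular known class may admit a better algorithm. The gap is not caused by extreme densities: replacing letters by intervals of suitable lengths places the hard instances on $[0,1]$, with densities between $1/2$ and $3/2$. We have not optimized logarithmic factors.

## 4 Proofs for main theorems

### 4.1 Technical preliminaries

We use the following published results.

- **Sudakov–Fernique.** If $|s_a-s_b|\le|t_a-t_b|$ for all indices $a,b$, then $w(\{s_a\})\le w(\{t_a\})$.
- **Urysohn** (Pisier, 1989, Chapter 1). A compact $\mathcal T\subset\mathbb R^j$ satisfies $\mathrm{vol}(\mathcal T)^{1/j}\lesssim w(\mathcal T)/j$.
- **Pisier's inequality** (Pisier, 1989, Chapter 2). If $X=X(\gamma)$ takes values in the unit ball of a normed space of dimension at most $D$, where $D\ge2$, then $\mathbb E\big\|\sum_i\gamma_i\,\mathbb E[X\gamma_i]\big\|\lesssim\log D$.
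- **Vitale's inequality** (Vitale, 1996). For bounded $\mathcal T$, $\mathbb E\exp\sup_{t\in\mathcal T}(\langle\gamma,t\rangle-|t|^2/2)\le e^{w(\mathcal T)}$. By scaling and Jensen's inequality, for $\lambda>0$,
$$\mathbb E\max_{a\le M}\sup_{t\in\mathcal T_a}\Big(\langle\gamma,t\rangle-\frac\lambda4|t|^2\Big)\le\frac{2\log M}\lambda+\max_{a\le M}w(\mathcal T_a).\tag{2}$$
- **Matrix Chernoff** (Tropp, 2015, Theorem 5.1.1). Independent positive semidefinite $d\times d$ matrices with $\|X_i\|\le R$ satisfy $\mathbb E\|\sum X_i\|\le2\|\sum\mathbb EX_i\|+R\log d$.

We also need a standard comparison between two designs. Let $(d,q)$ be $(d_{\rm H},2)$ under (H$_p$), or $(d_{\rm TV},1)$ under (TV$_p$). Let $\ell(f,f')$ and $\ell'(f,f')$ be the averages of $d^q(f(x),f'(x))$ over two independent samples of size $m$ from $\mu$.

**Lemma 1.** *The variable $\Xi=\sup_{f\in\mathcal F}[\ell'(f,f^*)-8\ell(f,f^*)]$ is nonnegative, and $\mathbb E\Xi\lesssim m^{-q/(q+p)}$.*

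*Proof.* Taking $f=f^*$ shows that $\Xi\ge0$. Condition on the unordered pairs $\{x_i,x_i'\}$, and take an $\varepsilon$-cover $\mathcal G$ on all $2m$ points. Both losses obey the triangle inequality up to a factor 2, so
$$\Xi\le20\varepsilon^q+2\max_{f\in\mathcal G}[\ell'(f,f^*)-2\ell(f,f^*)].$$
For fixed $f$, $m$ times the bracket is a sum of terms $\frac32\sigma_i(a_i-b_i)-\frac12(a_i+b_i)$, with $a_i,b_i\in[0,1]$ and independent uniform signs $\sigma_i$. The moment generating function of each term is at most one at $4/9$. Hence $\mathbb E\Xi\le20\varepsilon^q+9A\varepsilon^{-p}/(2m)$. Take $\varepsilon=m^{-1/(q+p)}$. ∎

### 4.2 Proof for the upper bound (Theorem 1)

We first work on a fixed finite space. Here $\tilde O$ hides powers of $\log(2nD)$. Running times are verified in Appendix A.

**Theorem 3 (Fixed-design version of Theorem 1).** *Let $p<2$ and let $\mathcal P\subseteq\mathcal S_D$ be compact and convex. Let $Z_1,\dots,Z_n$ be independent, with laws averaging to $f^*\in\mathcal P$. Steps 1 and 2 produce $\hat f\in\mathcal P$ with the following guarantees.*

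*(a) If $\mathcal P$ has $d_{\rm H}$-entropy at most $A\varepsilon^{-p}$ at every scale, then for every $s\ge1$,*
$$\mathbb E\,d_{\rm H}^2(\hat f,f^*)\le s\cdot\tilde O(n^{-\rho_{\rm H}})+\frac1s\sup_{f\in\mathcal P}d_{\rm H}^2(f,f^*).$$

*(b) If $\mathcal P$ has $d_{\rm TV}$-entropy at most $A\varepsilon^{-p}$ at every scale, then $\mathbb E\,d_{\rm TV}(\hat f,f^*)=\tilde O(n^{-\rho_{\rm TV}})$.*

We treat the two cases together, with different sets $\mathcal W$ of admissible weights:
$$\text{(a)}\ \ d=d_{\rm H},\ \ \mathcal W=\mathcal P,\ \ \eta=n^{-\rho_{\rm H}};\qquad\qquad\text{(b)}\ \ d=d_{\rm TV},\ \ \mathcal W=\mathcal S_D,\ \ \eta=1.$$

#### Linearizing the model

Let $\mathcal B=\mathcal P-\mathcal P$, with support function $h(\zeta)=\sup_{v\in\mathcal B}\langle v,\zeta\rangle$. For a positive definite matrix $C$, define
$$W(C)=w(C^{-1/2}\mathcal B)=\mathbb E\,h(C^{-1/2}\gamma).$$

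**Lemma 2.** *The function $W$ is convex. Let $X=\nabla h(C^{-1/2}\gamma)\in\mathcal B$ and $\Sigma=\mathbb E[C^{-1/2}X\gamma^\top]$. Then $\Sigma$ is symmetric positive semidefinite, $\operatorname{tr}\Sigma=W(C)$, and $\nabla W(C)=-\frac12C^{-1/2}\Sigma C^{-1/2}$.*

*Proof.* Let $C=\sum_i\alpha_iC_i$ be a convex combination. Put $B_i=C^{-1/2}C_iC^{-1/2}$, so that $\sum\alpha_iB_i=I$. Since $t^{-1/2}\ge(3-t)/2$, the matrix $B=\sum\alpha_iB_i^{-1/2}$ satisfies $B\succeq I$, and hence $B^2\succeq I$. The vector $C^{-1/2}B_i^{-1/2}\gamma$ has covariance $C_i^{-1}$. By convexity of $h$,
$$\sum_i\alpha_iW(C_i)\ge\mathbb E\,h(C^{-1/2}B\gamma)\ge W(C).$$

By Gaussian integration by parts, $\Sigma$ is the Hessian at zero of the smooth convex function $x\mapsto\mathbb E\,h(C^{-1/2}(\gamma+x))$. Its trace is $\mathbb E\langle X,C^{-1/2}\gamma\rangle=W(C)$. Finally, $h$ is Lipschitz and almost everywhere differentiable, so for small symmetric $E$,
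$$W(C+C^{1/2}EC^{1/2})=\mathbb E\,h(C^{-1/2}(I+E)^{-1/2}\gamma)=W(C)-\tfrac12\operatorname{tr}(\Sigma E)+o(\|E\|).\qquad∎$$

The next lemma is the central step. Unless the width is already as small as the entropy predicts, it can be reduced by a constant factor by adding one weight vector and about $k$ directions. For an integer $k\ge1$, define the compact convex set
$$\mathcal D_k(C)=\{\operatorname{diag}(u)+\Lambda:\ u\in\mathcal W,\ \Lambda\succeq0,\ \operatorname{tr}(C^{-1}\Lambda)\le2k\}.$$

**Lemma 3.** *There is $c_0=c_0(A,p)$ such that for all $C$ and $k$,*
$$\min_{\Delta\in\mathcal D_k(C)}W(C+\Delta)\le\max\Big\{\tfrac45W(C),\ c_0(\log D)^3k^{1/2-1/p}\Big\}.$$

*Proof.* Let $\Delta$ be a minimizer, and put $C'=C+\Delta$ and $W'=W(C')$. Suppose that $W'>\frac45W(C)$. Take $X$ and $\Sigma$ from Lemma 2 at $C'$, and put $G=C'^{-1/2}\Sigma C'^{-1/2}\succeq0$.

*First-order conditions.* Convexity gives $W(C)\ge W'+\frac12\operatorname{tr}(G\Delta)$, so $\operatorname{tr}(G\Delta)\le W'/2$. By optimality, $\operatorname{tr}(G\Delta')\le\operatorname{tr}(G\Delta)$ for every $\Delta'\in\mathcal D_k(C)$. Therefore
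$$\sum_zG_{zz}u_z\le\frac{W'}2\quad\text{for all }u\in\mathcal W,\qquad\qquad\|C^{1/2}GC^{1/2}\|\le\frac{W'}{4k}.\tag{3}$$
Also $\operatorname{tr}(GC)=W'-\operatorname{tr}(G\Delta)\ge W'/2$. So the eigenvalues of $G^{1/2}CG^{1/2}$ after the $k$ largest sum to at least $W'/4$.

The larger matrix $G^{1/2}C'G^{1/2}$ has the same eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$ as $\Sigma$. Thus $\sum_{j>k}\sigma_j\ge W'/4$. Since $\sum_{j=2}^D1/j\le\log D$, some $j>k$ satisfies
$$j\sigma_j\ge\frac{W'}{4\log D}.\tag{4}$$

Let $e_i$ be the corresponding orthonormal eigenvectors of $\Sigma$. Put $\phi_i=C'^{-1/2}e_i$, so that $G=\sum_i\sigma_i\phi_i\phi_i^\top$. Define $\Phi:\mathbb R^D\to\mathbb R^j$ by $\Phi v=(\langle\phi_i,v\rangle)_{i\le j}$, and let $\Phi_z$ be its $z$th column. Since $\sigma_j|\Phi_z|^2\le G_{zz}$, (3) and (4) give
$$\sum_zu_z|\Phi_z|^2\le2j\log D\qquad\text{for all }u\in\mathcal W.\tag{5}$$
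We now bound the volume of $\Phi\mathcal B$ in two ways.

*Lower bound on the volume.* Apply Pisier's inequality to $X$, in the norm whose unit ball is $\mathcal B$. By Markov's inequality, there is $\kappa\lesssim\log D$ such that $C'^{1/2}\Sigma\gamma\in\kappa\mathcal B$ with probability at least $1/2$. The image of this vector under $\Phi$ is $(\sigma_i\langle e_i,\gamma\rangle)_{i\le j}$, whose density is at most $(\sqrt{2\pi}\,\sigma_j)^{-j}$. Hence
$$\mathrm{vol}(\Phi\mathcal B)^{1/j}\gtrsim\sigma_j/\log D.\tag{6}$$

*Upper bound on the volume.* Let $\varepsilon=(A/j)^{1/p}$ and $\mathcal B_\varepsilon=\{f-f':f,f'\in\mathcal P,\ d(f,f')\le\varepsilon\}$. Every $v=f-f'\in\mathcal B_\varepsilon$ satisfies
$$\sum_z|\Phi_z||v_z|\le4\varepsilon\sqrt{j\log D}.$$
In case (b) this holds because (5) bounds every $|\Phi_z|^2$. In case (a), Cauchy–Schwarz bounds the sum by $\sqrt2\,\varepsilon\,\big(2\sum_z|\Phi_z|^2(f_z+f'_z)\big)^{1/2}$, and (5) applies to both $f$ and $f'$.

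The expected maximum of $|\langle\gamma,\Phi_z\rangle|/|\Phi_z|$ over the nonzero columns is at most $\sqrt{2\log2D}$. It follows that $w(\Phi\mathcal B_\varepsilon)\lesssim\varepsilon\sqrt j\log D$. By the entropy condition, at most $e^{2j}$ translates of $\mathcal B_\varepsilon+\mathcal B_\varepsilon$ cover $\mathcal B$. Urysohn's inequality then gives
$$\mathrm{vol}(\Phi\mathcal B)^{1/j}\lesssim\varepsilon\log D/\sqrt j.\tag{7}$$

Combining (4), (6) and (7) gives $W'\lesssim(\log D)^3j^{1/2-1/p}$. Since $p<2$ and $j>k$, the lemma follows. ∎

For weights $g$ and a subspace $V$, let $\Pi_V$ be the projection onto $V$ that is orthogonal for $\|\cdot\|_g$. Define the residual width
$$\omega(g,V)=w\big(\{(v-\Pi_Vv)/\sqrt g:\ v\in\mathcal B\}\big).$$
The distance between the images of $v$ and $v'$ is $\operatorname{dist}_g(v-v',V)$. By Sudakov–Fernique, $\omega$ does not increase when $g$ or $V$ is enlarged.

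Put $k_j=2^j\lceil n^{p/(2+p)}\rceil$, and let $J\ge0$ be the least integer with $k_J\ge(n\sqrt\eta)^p$. Since $\eta\ge n^{-2/(2+p)}$, the number $k_J$ is within a factor two of $(n\sqrt\eta)^p$.

**Lemma 4 (Linearization).** *One can construct weights $g$ and subspaces $V_0\subseteq\dots\subseteq V_J$ such that, for every $j$:*

1. *$g=M\bar u+r$, where $\bar u\in\mathcal W$, $\ 1\le M=\tilde O(1)$, $\ \min_zr_z\ge1/(nD)$ and $\sum_zr_z=\tilde O(\eta)$;*
2. *$\dim V_j=\tilde O(k_j)$, and $V_0$ contains a point of $\mathcal P$;*
3. *$\omega(g,V_j)=\tilde O(k_j^{1/2-1/p})$;*
4. *$(v_z/g_z)^2\le(k_j/\eta)\|v\|_g^2$ for all $v\in V_j$ and all $z$.*

*Proof.* *One scale.* Fix $k=k_j$ and start from $C_0=I/(nD)$. Let $C_{t+1}=C_t+\Delta_t$, where $\Delta_t\in\mathcal D_k(C_t)$ attains the minimum in Lemma 3 to within $k^{1/2-1/p}$. We have $W(C_0)\le2D\sqrt n$ and $k^{1/2-1/p}\gtrsim1/n$. So after $T\lesssim\log(2nD)$ steps, $W(C_T)=\tilde O(k^{1/2-1/p})$.

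Write $C_t=\operatorname{diag}(g_t)+\Lambda_t$, collecting the two kinds of increments, and consider
$$\log\det C_t-\log\det\operatorname{diag}(g_t)=\log\det\big(I+\Lambda_t^{1/2}\operatorname{diag}(g_t)^{-1}\Lambda_t^{1/2}\big).$$
This starts at zero. Adding $\Lambda$ raises it by at most $\operatorname{tr}(C_t^{-1}\Lambda)\le2k$, and then increasing $g_t$ cannot raise it. Hence at most $3kT$ eigenvalues of $\operatorname{diag}(g_T)^{-1/2}\Lambda_T\operatorname{diag}(g_T)^{-1/2}$ exceed one.

Let $U_j$ be the image of their eigenspace under $\operatorname{diag}(g_T)^{1/2}$. Then $\operatorname{dist}_{g_T}(v,U_j)^2\le2v^\top C_T^{-1}v$ for every $v$. By Sudakov–Fernique, $\omega(g_T,U_j)\le\sqrt2\,W(C_T)$.

*All scales.* Let $g$ be the constant $1/(nD)$ plus the sum of all $M=T(J+1)$ vectors from $\mathcal W$ used above. Let $V_j$ be spanned by $U_0,\dots,U_j$ and one fixed point of $\mathcal P$. Properties 1–3 hold by convexity of $\mathcal W$ and monotonicity of $\omega$.

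*Flattening.* Define the leverage $\tau_j(z)=\max_{v\in V_j\setminus\{0\}}v_z^2/(g_z\|v\|_g^2)\le1$. Property 4 says that $\tau_j(z)\le g_zk_j/\eta$. While some pair $(j,z)$ violates this, double $g_z$. A doubled coordinate was below one, so no coordinate grows by a total factor exceeding $2nD$. There are therefore at most $D\log_2(2nD)$ doublings.

A doubling for $(j,z)$ adds mass $g_z$. It multiplies the Gram determinant of a fixed basis of $V_j$ by
$$1-\tau_j(z)/2\le\exp\big(-g_zk_j/(2\eta)\big).$$
No doubling increases this determinant, and overall it decreases by a factor of at most $(2nD)^{\dim V_j}$. The mass added on account of $j$ is thus at most $2\eta(\dim V_j/k_j)\log(2nD)=\tilde O(\eta)$. Absorb the added mass into $r$. Properties 1–3 persist. ∎

#### Fitting the projected model

Write $\Pi_j=\Pi_{V_j}$, and use $\Pi=\Pi_J$ in Step 2. For nonnegative vectors let $d_g(v,v')=\big|\sqrt{g+v}-\sqrt{g+v'}\big|$.

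**Lemma 5.** *$\mathbb E\,d_g^2(\hat f,f^*)=\tilde O\big(n^{-2/(2+p)}+(n\sqrt\eta)^{p-2}\big)$.*

*Proof.* The radius of a symmetric set is at most $\sqrt{\pi/2}$ times its width. So properties 2 and 3 give
$$\beta^2:=\sup_{f\in\mathcal P}\|f-\Pi f\|_g^2=\tilde O(k_J^{1-2/p})=\tilde O\big((n\sqrt\eta)^{p-2}\big).$$
Define
$$b=g+f^*,\qquad a_f=g+\frac{f^*+(\Pi f)_+}2,\qquad\chi_f=\log\frac{a_f}b,\qquad\delta_f=\big|\sqrt{a_f}-\sqrt b\big|^2.$$
Since $a_f$ is the midpoint of $b$ and $g+(\Pi f)_+$, we have $d_g^2((\Pi f)_+,f^*)\le16\delta_f$. Also $d_g(f,(\Pi f)_+)\le\beta$. It therefore suffices to bound $\mathbb E\delta_{\hat f}$.

*Basic inequality.* Let $P_n$ be the empirical measure and let $P$ denote expectation under $f^*$. Since $\Psi'(u)=u\psi'(u)$ and $0<\psi'\le1$, for every $v$,
$$\mathbb E[\mathcal L(f^*)-\mathcal L(v)]=\sum_zg_z\int_{v_z/g_z}^{f^*_z/g_z}\Big(\frac{f_z^*}{g_z}-u\Big)\psi'(u)\,du\le\tfrac12\|v-f^*\|_g^2.$$
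Using $\mathcal L(v_+)\ge\mathcal L(v)$, concavity, and $\log t\le2(\sqrt t-1)$, we get
$$\begin{aligned}\tfrac12\big[\mathcal L(\Pi f^*)-\mathcal L(f^*)-\tfrac1n\big]&\le\mathcal L(a_{\hat f}-g)-\mathcal L(f^*)\\&=(P_n-P)\chi_{\hat f}+\sum_z\big(b\chi_{\hat f}-a_{\hat f}+b\big)_z\ \le\ (P_n-P)\chi_{\hat f}-\delta_{\hat f}.\end{aligned}$$
Because $a_f\ge b/2$ and $f^*\le b$, we have $P\chi_f^2\le8\delta_f$. Consequently
$$\mathbb E\delta_{\hat f}\le\beta^2+\frac1n+2R,\qquad R:=\mathbb E\sup_{f\in\mathcal P}\Big[(P_n-P)\chi_f-\frac{P\chi_f^2}{16}\Big].\tag{8}$$

*Symmetrization.* We have $\|\Pi f\|_g\le\|f\|_g\le\sqrt{nD}$. So $|(\Pi f)_z|/g_z\le nD$ and $|\chi_f|\le\log(2nD)$. Put $\lambda=1/(32\log(2nD))$ and $\tilde\chi=\chi+\lambda\chi^2$. Then $|\tilde\chi|\le\frac32|\chi|$, and
$$(P_n-P)\chi-2\lambda P\chi^2=(P_n-P)\tilde\chi-\lambda(P_n+P)\chi^2.$$
Replace $P$ by an independent copy of $P_n$ and swap the paired observations at random. Then replace the signs by $\sqrt{\pi/2}\,\gamma_i$ using Jensen's inequality. With $t_f=(\tilde\chi_f(Z_i))_{i\le n}$, this gives
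$$R\le\frac{\sqrt{2\pi}}n\,\mathbb E\sup_{f\in\mathcal P}\Big[\langle\gamma,t_f\rangle-\frac\lambda4|t_f|^2\Big].\tag{9}$$

*The coarse part.* Condition on the sample. Write $t_f=\Gamma(\Pi f)$, where $\Gamma$ first clips each $v_z/g_z$ to $[0,nD]$. The $i$th coordinate of $\Gamma(v)$ is a $(2/b_{Z_i})$-Lipschitz function of $v_{Z_i}$.

Take a net $\mathcal N$ of $\Pi_0\mathcal P$ at scale $(nD)^{-2}$ in $\|\cdot\|_g$, with $\log|\mathcal N|=\tilde O(k_0)$. Replacing $\Pi_0f$ by its net point moves $t_f$ by at most $2/n$. This changes the expectation in (9) by $O(1)$. For $v\in\mathcal N$, let
$$\mathcal T_v=\{\Gamma(v+(\Pi_J-\Pi_0)f):f\in\mathcal P\}.$$
By (2), $\ nR\le\tilde O(k_0)+\sqrt{2\pi}\,\mathbb E\max_vw(\mathcal T_v)$.

*The fine part.* Let $s_j$ be the maximum of $\sum_i(v_{Z_i}/b_{Z_i})^2$ over $v\in V_j$ with $\|v\|_g=1$. Remove $\Gamma$ by Sudakov–Fernique, and split $\Pi_J-\Pi_0$ into the differences $\Pi_j-\Pi_{j-1}$. Each difference has range in $V_j$ and satisfies $\|(\Pi_j-\Pi_{j-1})v\|_g\le\operatorname{dist}_g(v,V_{j-1})$. A second use of Sudakov–Fernique gives
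$$\max_vw(\mathcal T_v)\le2\sum_{j=1}^J\sqrt{s_j}\ \omega(g,V_{j-1}).$$

The variable $s_j$ is the norm of a sum of independent rank-one matrices. Each has norm at most $k_j/\eta$, by property 4. Their expectations sum to a matrix of norm at most $n$, because $f^*/b^2\le1/g$. Matrix Chernoff gives $\mathbb Es_j=\tilde O(n+k_j/\eta)$. Thus
$$R\le\tilde O\Big(\frac{k_0}n+\max_{0\le j\le J}\Big[\frac{k_j^{1/2-1/p}}{\sqrt n}+\frac{k_j^{1-1/p}}{n\sqrt\eta}\Big]\Big).$$
The first two terms are $\lesssim n^{-2/(2+p)}$. The last is monotone in $j$. At $j=0$ it is at most $k_0/n$, since $k_0^{-1/p}\le\sqrt\eta$. At $j=J$ it is $\lesssim(n\sqrt\eta)^{p-2}$. Substituting into (8) completes the proof. ∎

**Proof of Theorem 3.** In case (b), $\sum_zg_z=\tilde O(1)$, so Cauchy–Schwarz gives $d_{\rm TV}(\hat f,f^*)\le\tilde O(1)\,d_g(\hat f,f^*)$. Apply Lemma 5 with $\eta=1$.

In case (a), the inequality $\rho_{\rm H}\le(4-2p)/(4-p)$ means that $(n\sqrt\eta)^{p-2}\le\eta$. So Lemma 5 gives $\mathbb E\,d_g^2(\hat f,f^*)=\tilde O(\eta)$. Put $\Theta=2M(1+s)$. At coordinates where $g\le\Theta(\hat f+f^*)$,
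$$\big(\sqrt{\hat f}-\sqrt{f^*}\big)^2\le\frac{(\hat f-f^*)^2}{\hat f+f^*}\le6\Theta\Big(\sqrt{g+\hat f}-\sqrt{g+f^*}\Big)^2.$$
At the other coordinates, use $g\le2Mf^*+2M(\sqrt{\bar u}-\sqrt{f^*})^2+r$ to get
$$\big(\sqrt{\hat f}-\sqrt{f^*}\big)^2\le\hat f+f^*\le s^{-1}\big(\sqrt{\bar u}-\sqrt{f^*}\big)^2+r.$$
Sum over coordinates, and recall that $\bar u\in\mathcal P$ and $\sum_zr_z=\tilde O(\eta)$. ∎

**Proof of Theorem 1.** For (b), apply Theorem 3(b) given the covariates. The estimate is a convex combination of oracle answers, so it is a function in $\mathcal F$. Lemma 1 with a ghost sample bounds its population risk by eight times its expected empirical loss plus $O(n^{-1/(1+p)})$.

For (a), let $T=\lceil\log_2n\rceil$ and split the data into $T^2+1$ blocks of size $m=\lfloor n/(T^2+1)\rfloor$. For bounded $n$ the uniform distribution satisfies the claim, so assume $T,m\ge1$. Subclasses of $\mathcal F$ satisfy (H$_p$) with constant $2^pA$. Let $\delta=\tilde O(m^{-\rho_{\rm H}})$ be the sum of the $\tilde O$ term in Theorem 3(a) for such subclasses and the bound in Lemma 1. Put
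$$s=512T,\qquad r_t=2^{-t}+8Ts\delta.$$

Let $\ell_t$ be the empirical squared Hellinger distance on block $t$. Start with $\mathcal F_1=\mathcal F$. For $t=1,\dots,T$, apply Theorem 3(a) to $\mathcal F_t$ on block $t$ to obtain $\hat f_t$, and define the convex class
$$\mathcal F_{t+1}=\{f\in\mathcal F:\ \ell_t(f,\hat f_t)\le r_t\}.$$

Suppose that $f^*\in\mathcal F_t$ with $t\ge2$. Every $f\in\mathcal F_t$ then has $\ell_{t-1}(f,f^*)\le4r_{t-1}\le8r_t$. Hence $\ell_t(f,f^*)\le64r_t+\Xi_t$, where $\Xi_t$ is the variable of Lemma 1 for blocks $t-1$ and $t$. For $t=1$ this bound holds with $\Xi_1=0$. Since $\mathcal F_t$ is independent of block $t$, Theorem 3(a) gives
$$\mathbb E\big[\ell_t(\hat f_t,f^*)\,\mathbf 1\{f^*\in\mathcal F_t\}\big]\le s\delta+\frac{64r_t}s\le\frac{r_t}{4T}.$$
By Markov's inequality and a union bound, $\ell_T(\hat f_T,f^*)\le r_T$ with probability at least $3/4$. Apply Lemma 1 with a ghost sample, and Markov's inequality once more. With probability at least $1/2$,
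$$\mathbb E_{x\sim\mu}\,d_{\rm H}^2(\hat f_T(x),f^*(x))\le8r_T+4\delta=\tilde O(n^{-\rho_{\rm H}}).$$

Run this procedure $T$ times on disjoint blocks. With probability at least $1-1/n$, some output satisfies the last bound. Replace each output $f$ by $\tilde f=(f+1/(nK))/(1+1/n)$. Lemmas 3 and 4 of BFR give, at every covariate,
$$\mathrm{KL}(f^*\|\tilde f)\le2[2+\log(2nK)]\,\big(d_{\rm H}^2(f^*,f)+1/n\big).$$
Finally, aggregate the $T$ smoothed outputs on the last block by averaging the Bayes predictive densities under a uniform prior. The expected KL loss of this mixture exceeds that of the best candidate by at most $(\log T)/(m+1)$ (Yang and Barron, 1999; BFR, proof of Theorem 3). This proves (a). ∎

### 4.3 Proof for the lower bound (Theorem 2)

Use the alphabet $\{0\}\cup([N]\times\{+,-\})$. For $\eta\in(0,1]$ and $v\in[-\frac12,\frac12]^N$, put
$$f_v(0)=1-\eta,\qquad f_v(i,\pm)=\frac{\eta(1\pm v_i)}{2N}.$$
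The map $v\mapsto f_v$ is affine, so we identify classes with sets of vectors. A direct calculation gives
$$\max\{d_{\rm H}(f_v,f_{v'}),\,d_{\rm TV}(f_v,f_{v'})\}\le\tfrac12\sqrt{\eta/N}\,|v-v'|.\tag{10}$$
Given any estimate $\hat f$, let $\hat v_i$ be $2N\hat f(i,+)/\eta-1$, clipped to $[-1,1]$. Then
$$d_{\rm TV}(\hat f,f_v)\ge\frac\eta{4N}\sum_i|\hat v_i-v_i|,\qquad d_{\rm H}^2(\hat f,f_v)\ge\frac\eta{32N}\sum_i(\hat v_i-v_i)^2.\tag{11}$$

**Theorem 4 (Quantitative version of Theorem 2).** *Let $0<a\le1/6$ and $N\ge\max\{8n\eta,(an\eta)^2\}$. For every estimator making at most $Q$ calls, there is a convex class whose entropy in both distances is at most*
$$c_1(p)\log(3NQ)\,(a\sqrt\eta)^pN^{(1-p/2)_+}\,\varepsilon^{-p},$$
*and a member $f^*$ for which $\mathbb E\,d_{\rm TV}(\hat f,f^*)\gtrsim\eta a$ and $\mathbb E\,d_{\rm H}^2(\hat f,f^*)\gtrsim\eta a^2$.*

We will write the truth as a vector independent of the data plus a small correction. We then add many decoys, each of which is allowed every such correction. The following lemma shows that no objective can single out the truth.

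**Lemma 6.** *Let $\mathcal E\subset\mathbb R^N$ be compact. Let $\theta$, the sample and $u^0$ be jointly distributed, with $u^0$ independent of the sample. Let $u^1,\dots,u^m$ be independent copies of $u^0$, independent of everything else. Put*
$$\mathcal T^-=\operatorname{conv}\bigcup_{j=1}^m(u^j+\mathcal E),\qquad\mathcal T=\operatorname{conv}(\mathcal T^-\cup\{\theta\}).$$
*An estimator making at most $Q$ calls has the same output with the oracle for $\mathcal T$ as with the oracle for $\mathcal T^-$, except with probability at most $\mathbb P(\theta\notin u^0+\mathcal E)+Q(N+1)/(m+1)$.*

*Proof.* Use the same sample and random seed in all runs, and stop any run that attempts more than $Q$ calls. Run the estimator with the oracle for $\mathcal T^+=\operatorname{conv}\bigcup_{j=0}^m(u^j+\mathcal E)$. Call $j$ *essential* if some answer lies outside $\operatorname{conv}\bigcup_{i\ne j}(u^i+\mathcal E)$. By Carathéodory's theorem, at most $Q(N+1)$ indices are essential.

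Given the sample and seed, $u^0,\dots,u^m$ are exchangeable, and the run depends on them only through the set $\mathcal T^+$. So index $0$ is essential with probability at most $Q(N+1)/(m+1)$.

Suppose that $0$ is not essential and $\theta\in u^0+\mathcal E$. Then $\mathcal T^-\subseteq\mathcal T\subseteq\mathcal T^+$, and every answer lies in $\mathcal T^-$. Each answer is the top element of $\mathcal T^+$ in a total order fixed by the query: objective value first, then lexicographic order. It is therefore also the top element of $\mathcal T$ and of $\mathcal T^-$. By induction, all three runs coincide. ∎

**Lemma 7.** *Take $M\ge2$ points of norm at most $r$ in $\mathbb R^N$. The logarithm of the number of balls of radius $t$ needed to cover their convex hull is $\lesssim\log(MN)\,N^{(1-p/2)_+}(r/t)^p$.*

*Proof.* One ball suffices for $t\ge r$. For $t<r$, Maurey's sampling argument covers the hull by averages of $\lceil r^2/t^2\rceil$ of the points, giving the bound $2(r/t)^2\log M$. This suffices if $p\ge2$ or $r/t\le\sqrt N$. Otherwise put $x=r/(t\sqrt N)>1$. The volume bound gives $N\log(3\sqrt Nx)\le(\log(3\sqrt N)+1/p)Nx^p$. ∎

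**Proof of Theorem 4.** Draw $\theta$ uniformly from $[-a,a]^N$ and draw the sample from $f_\theta$. Let $n_i$ count the observations equal to $(i,+)$ or $(i,-)$.

*Coupling.* Given the sample, the coordinates of $\theta$ are independent. The posterior density of $\theta_i$ is proportional to a product of $n_i$ factors $1\pm\theta_i$, so its logarithm varies by at most $3an_i$. The posterior is therefore within total variation distance $3an_i$ of the prior.

Let $F_i$ be the posterior distribution function, and set $u^0_i=a(2F_i(\theta_i)-1)$. Then $u^0$ is uniform on $[-a,a]^N$ and independent of the sample, and
$$|\theta_i-u_i^0|\le6a^2n_i.\tag{12}$$
Since $\mathbb E\sum_in_i=n\eta$, with probability at least $7/8$ the difference $\theta-u^0$ belongs to
$$\mathcal E=\{v:\ \|v\|_1\le48a^2n\eta,\ \|v\|_\infty\le2a\}.$$
Take the class $\mathcal T$ of Lemma 6 with $m=8Q(N+1)$. All sets in that lemma and its proof lie in $[-\frac12,\frac12]^N$.

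*Entropy.* The class lies in the convex hull of the $2N(m+1)$ points obtained by adding a vertex of the $\ell_1$ ball of radius $48a^2n\eta$ to one of $\theta,u^1,\dots,u^m$. These points have norm at most $49a\sqrt N$, because $an\eta\le\sqrt N$. Apply Lemma 7 with $t=\varepsilon\sqrt{N/\eta}$. Moving the centers into the class doubles the radius, and (10) gives the stated entropy bound.

*Risk.* Let $I$ be uniform on $[N]$, independently of everything else. Then $\mathbb P(n_I>0)\le n\eta/N\le1/8$. With the oracle for $\mathcal T^-$, the output depends only on the sample, the seed and $u^1,\dots,u^m$. Given these and $I$, the coordinate $\theta_I$ is uniform whenever $n_I=0$. So in that run,
$$\mathbb P(|\hat v_I-\theta_I|\le a/4)\le1/8+1/4.$$

By Lemma 6, the true run differs with probability at most $1/4$. In the true run, therefore, $\mathbb E|\hat v_I-\theta_I|\ge3a/32$. Given $(\theta,u^1,\dots,u^m)$, the class is fixed and the sample is i.i.d. from its member $f_\theta$. Some value of these vectors thus gives the same bound. Conclude by (11) and Jensen's inequality. ∎

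**Proof of Theorem 2.** Let $c=c(A,p)$ be small. Apply Theorem 4 with the following parameters.

| Case | $\eta$ | $N$ | $a$ |
|---|---|---|---|
| Hellinger, $1<p<2$ | $n^{-(4-2p)/(4-p)}$ | $\lceil8(n\eta)^2\rceil$ | $cL^{-1/p}$ |
| Total variation, $\sqrt2<p<2$ | $1$ | $\lceil8n^p\rceil$ | $c\,n^{p/2-1}L^{-1/p}$ |
| Both, $p\ge2$ | $1$ | $8n^2$ | $cL^{-1/p}$ |

In each row $n\eta\ge1$, the hypotheses of Theorem 4 hold, and $N\le8n^2$. Also $L(a\sqrt\eta)^pN^{(1-p/2)_+}\lesssim c^p$; for the first row, note that $\eta^{p/2}(n\eta)^{2-p}=1$. The entropy conditions therefore hold when $c$ is small, and the risks are as claimed.

In the remaining cases the classical statistical bound suffices. Take $\eta=1$, $N=\lceil n^{p/(2+p)}\rceil$, $a=cN^{-1/p}$ and the class $[-a,a]^N$. By (10), its entropy vanishes for $\varepsilon\ge a$, and is otherwise at most $N\log(3a/\varepsilon)\le(3c)^p\varepsilon^{-p}/p$. Neighboring vertices have squared Hellinger distance at most $a^2/N\le c^2/n$. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) gives a vertex $v$ with $\mathbb E\frac1N\sum_i|\hat v_i-v_i|\gtrsim a$. Apply (11). ∎

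## 5 On maximum likelihood and convexity

**Why the projection is needed.** It is classical that the MLE can be inconsistent (Bahadur, 1958), and the family $f_v$ illustrates this for every $p>1$. Take $\eta=1$, a constant vector $\theta=(a,\dots,a)$ with $a$ small, and $\mathcal E=\{v:\|v\|_1\le n,\ \|v\|_\infty\le\frac12\}$. By Lemma 7, $\operatorname{conv}(\mathcal E\cup\{\theta\})$ satisfies both entropy conditions when $N$ is a sufficiently large polynomial in $n$.

With probability at least $1-n^2/N$, a sample from $f_\theta$ has no repeated index. Every MLE then equals $\pm\frac12$ at the observed indices, so it lies in $\mathcal E$, at constant distance from $\theta$. Theorem 1 gives a polynomial rate on the same class when $p<2$.

**Why convexity is needed.** Without convexity, no $p>0$ permits a polynomial rate with polynomially many calls. Repeat the proof of Theorem 4 with $\eta=1$ and no convex hulls. Let $\mathcal E$ consist of the vectors in $[-2a,2a]^N$ with at most $n$ nonzero entries; by (12), it contains $\theta-u^0$. Each answer now makes at most one index essential, so $m=8Q$ decoys suffice.

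The entropy of $\mathcal E$ vanishes for $\varepsilon\ge\sqrt{n/N}$ and is otherwise at most $n\log(3N/\varepsilon)$. This is below any prescribed multiple of $\varepsilon^{-p}$ when $N$ is a large enough polynomial in $n$. Taking $a=c\log^{-1/p}(3Q)$ accommodates the decoys, and the squared Hellinger risk is $\gtrsim\log^{-2/p}(3Q)$.

## 6 Related work

### 6.1 Entropy and density estimation

The estimators of Le Cam (1973), Birgé (1983), Yatracos (1985), Yang and Barron (1999) and BFR need only metric entropy, but they are built on explicit covers. The $\rho$-estimators of Baraud, Birgé and Sart (2017) solve a min-max problem over the model. For maximum likelihood, Birgé and Massart (1993) and Wong and Shen (1995) obtain rates from bracketing entropy, and the former show suboptimality beyond the Donsker range. Compton and Li (2026) analyze minimum-distance estimators in Hellinger loss through the VC dimension of ratio classes. Theorem 1 requires no bracketing or VC condition.

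### 6.2 Computationally efficient estimation

The closest algorithmic work is that of Neykov (2025). He obtains near-minimax polynomial-time estimators in the Gaussian sequence model for symmetric type-2 bodies with a quadratic maximization oracle, by approximating Kolmogorov widths and localizing iteratively. He also gives evidence from the low-degree conjecture that general bodies are hard. Our estimator shares the use of subspace approximation and localization. It makes no symmetry or type assumption, and it must find the Euclidean structure itself.

Kur and Putterman (2022) give polynomial-time minimax estimators for multivariate convex regression. Lower bounds for optimization oracles are known in online learning (Hazan and Koren, 2016; Wu, 2026). Theorem 2 concerns well-specified i.i.d. estimation.

### 6.3 Techniques

Lemmas 3 and 4 are in the tradition of change-of-density theorems in Banach space theory (Maurey, 1974; Lewis, 1978). Combining an extremal Euclidean structure with Pisier's inequality goes back to Figiel and Tomczak-Jaegermann (1979). Relations between entropy and Gaussian approximation numbers appear in Pisier (1989) and Li and Linde (1999). The feature we need beyond these is that the weights are drawn from the model itself and can be computed with a linear oracle.

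The midpoint argument in Lemma 5 is standard for the MLE (van de Geer, 2000), and the offset symmetrization follows Liang, Rakhlin and Sridharan (2015). The counting step in Lemma 6 is the sampling argument of Clarkson (1995) and Gärtner and Welzl (2001).

## 7 Conclusion

For convex models, metric entropy determines the best worst-case polynomial-time rate as well as the minimax rate. The two separate at $p=1$ for KL risk and at $p=\sqrt2$ for total variation. It remains open whether the same rates hold under misspecification, and whether the polynomial dependence of the running time on $K$ can be avoided.

## Appendix A: Running time

We count arithmetic operations, elementary functions, Gaussian draws, standard matrix decompositions, oracle calls and evaluations of returned functions. Every optimization problem above needs only inverse-polynomial additive accuracy.

We use the Frank–Wolfe guarantee (Jaggi, 2013). Suppose that a convex function has an $H$-Lipschitz gradient on a compact convex set of diameter $R$. Then $O(HR^2/\tau)$ linear optimizations, each of accuracy $O(\tau)$, give a minimizer to accuracy $O(\tau)$. The output is a convex combination of the answers.

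**The criterion (1).** The derivatives of $\psi$ and $\Psi$ are 1-Lipschitz, and the weights lie between $1/(nD)$ and $\tilde O(1)$. So $f\mapsto\mathcal L(\Pi f)$ has a polynomially Lipschitz gradient.

**The programs in Lemma 4.** Use the variables $u\in\mathcal W$ and $\tilde\Lambda=C^{-1/2}\Lambda C^{-1/2}$, where $\tilde\Lambda\succeq0$ and $\operatorname{tr}\tilde\Lambda\le2k$. The objective is $\mathbb E\,h(C^{-1/2}\zeta)$, where $\zeta\sim N(0,B^{-1})$ and
$$B=I+C^{-1/2}\operatorname{diag}(u)C^{-1/2}+\tilde\Lambda\succeq I.$$
Differentiating the Gaussian density shows that its gradient in $B$ is
$$\tfrac12\,\mathbb E\big[h(C^{-1/2}\zeta)\,(B^{-1}-\zeta\zeta^\top)\big].$$
We have $\|C^{-1}\|\le nD$ and $\|B^{-1}\|\le1$. The integrand therefore has polynomially bounded variance, and differentiating again gives a polynomial bound on the Hessian.

One evaluation of $h$ takes two linear optimizations over $\mathcal P$. Polynomially many Gaussian draws thus give every required gradient to the needed accuracy, with total failure probability at most $1/n$. This adds at most $1/n$ to the bounded losses in Theorem 3. Each Frank–Wolfe step then needs one linear optimization over $\mathcal W$ and one top eigenvector.

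**The localized classes.** It remains to optimize a linear function approximately over $\mathcal F_{t+1}$. In vector form, its one constraint is $1-\sum_z\sqrt{f_z\hat f_{t,z}}\le r_t$. Replacing $f_z$ by $f_z+\tau$ makes the left side smooth and changes it by at most $\sqrt{D\tau}$.

Penalize the square of the violation with a polynomially large coefficient, and apply Frank–Wolfe over $\mathcal F$. The result is nearly optimal and has an inverse-polynomially small violation. The point $\hat f_t$ satisfies the constraint with slack $r_t\ge1/(2n)$. Mixing in a small multiple of it restores exact feasibility at inverse-polynomial cost.

These routines are nested to constant depth, so the total running time is polynomial in $n$ and $K$.
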